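\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{ques*}{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title{The Noether inequality for primitive varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the canonical model of an $n$-fold of general type. We prove that if $\vol(X)\le \frac{n+2}{2}\,n!\,p_g(X)$, then either $X$ has a non-trivial self-correspondence of bounded degree, or a subvariety of codimension at most one is covered by subvarieties of bounded canonical degree. The bounds are explicit and depend only on $n$. The conclusion fails for hypersurfaces of large degree, which satisfy $\vol(X)<(n+1)!\,p_g(X)$. Thus the coefficient is optimal up to a factor less than two in every dimension. No assumption is made on the Cartier index, the irregularity or the canonical map. We also obtain a Castelnuovo type bound for every linear system on the varieties without such a structure.
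\end{abstract}

\maketitle

\section{Introduction}

Varieties are projective and defined over $\CC$, except in \S\ref{section: Frobenius}, and $n\ge 2$.

\subsection{Motivation}
A guiding principle in the geography of varieties of general type is that a variety whose volume is small compared with its geometric genus has a special structure. E. Horikawa \cite{Horikawa} showed that surfaces with $K^2=2p_g-4$ are double covers of rational surfaces. In dimension three, the Noether inequality
$$
\vol(X)\ge \frac43p_g(X)-\frac{10}{3}
$$
was established in \cite{CCJ,CHJ}. Y. Hu and T. Zhang \cite{HZ} classified the $3$-folds with $p_g\ge 11$ attaining the equality (see also \cite{CHPZ}). These $3$-folds are birationally double covers, and they are covered by curves of canonical degree one.

An inequality $\vol(X)\ge a_np_g(X)-b_n$ holds in every dimension \cite{CJ}, but $a_n$ tends to zero extremely fast \cite{ETW}. The examples responsible for this are fibered by varieties of tiny volume. They say nothing about how far the above principle reaches.

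\begin{ques*}
Up to which value of $\vol(X)/p_g(X)$ is an $n$-fold of general type forced to have a special structure of bounded complexity? Equivalently, what is the Noether inequality for the $n$-folds without such a structure?
\end{ques*}

Two classical results are relevant. If the canonical map is birational, then Castelnuovo theory gives a Noether inequality with coefficient $n+1$ \cite{Harris}. If $X$ has maximal Albanese dimension, then the Severi inequality of R. Pardini, M. Barja and T. Zhang \cite{Pardini,Barja,Zhang} gives $\vol(X)\ge 2\,n!\,\chi(\omega_X)$. The number $2\,n!$ is also the limit of $\vol/p_g$ for double covers of $\PP^n$. For hypersurfaces in $\PP^{n+1}$, the limit is $(n+1)!$.

In this paper, we show that the answer to the Question lies between $\frac12(n+1)!$ and $(n+1)!$.

\subsection{Varieties with small volume}
A \emph{canonical $n$-fold} is an $n$-dimensional variety $X$ with canonical singularities and $K=K_X$ ample. By \cite{BCHM}, every variety of general type is birational to a unique one.

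Let $E$ be the exceptional divisor of the blow-up of $X\times X$ along the diagonal $\Delta$, and let $K_1,K_2$ be the two pull-backs of $K$. A \emph{self-correspondence} of $X$ is a subvariety $\Gamma\ne\Delta$ of $X\times X$ whose two projections are dominant and generically finite. We denote its strict transform by $\widetilde\Gamma$. For example, a dominant rational map of degree $e\ge2$ from $X$ gives self-correspondences of degrees less than $e$.

\begin{defi}\label{def: primitive}
Let $d$ be a positive integer. A canonical $n$-fold $X$ is \emph{$d$-special} if one of the following holds:
\begin{itemize}
\item[(i)] $X$, or a prime divisor on $X$, is covered by positive dimensional subvarieties $Y$ with $(K^{\dim Y}\cdot Y)<(nd)^n$;
\item[(ii)] $X$ has a self-correspondence $\Gamma$ whose two projections have degree less than $d$, and such that
$$
\left((K_1+K_2-dE)\cdot K_1^{n-1}\cdot\widetilde\Gamma\right)<0.
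$$
\end{itemize}
Otherwise, $X$ is \emph{$d$-primitive}.
\end{defi}

The inequality in (ii) says that $\Gamma$ has a divisor of fixed points whose canonical degree is a definite fraction of $K^n$. The model case is the ramification divisor of a heavily branched double cover.

For $\lambda\ge0$, put
$$
\Phi_n(\lambda)=\int_0^\lambda(\lambda-t)^n\,2e^{-2t}\,dt,\qquad c_n=\frac{n!}{\Phi_n(1)}.
$$
Then $c_n>\frac{n+2}{2}\,n!$. For instance, $c_3=17.06\ldots$ and $c_4=80.80\ldots$. Our main theorem is the following.

\begin{theorem}\label{thm: main1}
\begin{itemize}
\item[(1)] Every canonical $n$-fold $X$ with
$$
K^n\le\frac{n+2}{2}\,n!\,p_g(X)
$$
is $d$-special for $d=(3n+3)^{7n}$.
\item[(2)] For every $\epsilon>0$, there is an explicit $d=d(n,\epsilon)$ such that every $d$-primitive canonical $n$-fold satisfies
$$
K^n\ge(c_n-\epsilon)\,p_g(X).
$$
\item[(3)] For every $d$, there is a smooth $d$-primitive canonical $n$-fold with $K^n<(n+1)!\,p_g(X)$.
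\end{itemize}
\end{theorem}

In dimension three, Theorem \ref{thm: main1} applies to all $3$-folds with $K^3\le17p_g$. For comparison, the Noether line has slope $\frac43$, the Severi line has slope $12$, and the statement is false at slope $24$. Of course, the conclusion is much coarser than the classification in \cite{HZ}.

Three problems are left open. First, we expect that $c_n$ can be replaced by $(n+1)!$, but our method loses a factor tending to two. Second, we do not prove that the correspondence in (ii) comes from a rational map of bounded degree. Third, we do not know whether prime divisors are needed in (i). Alternative (ii) is certainly needed, by Proposition \ref{prop: example}.

\subsection{A Castelnuovo type inequality}
Theorem \ref{thm: main1} follows from a bound for all linear systems. For an integer $a\ge n+1$, put
$$
d_a=\left((2n+2)(2a+1)^2\right)^n+2.
$$

\begin{theorem}\label{thm: main2}
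Let $X$ be a $d$-primitive canonical $n$-fold with $d\ge d_a$. Let $L$ be a Weil divisor on $X$ with $\lambda=(L\cdot K^{n-1})/K^n\ge0$. Then
$$
h^0(X,L)\le\frac{K^n}{n!}\,\Phi_n\!\left(\lambda+\frac{4n}{a}\right)\le\frac{2K^n}{(n+1)!}\left(\lambda+\frac{4n}{a}\right)^{n+1}.
$$
\end{theorem}

Note the exponent $n+1$. For a multiple $L$ of the hyperplane class with $0<\lambda\le1$ on a hypersurface of large degree, $h^0(X,L)$ is asymptotic to $\lambda^{n+1}K^n/(n+1)!$. So, up to a factor two, a primitive variety carries no larger linear systems than a hypersurface of the same volume.

\subsection{Idea of the proof}
Castelnuovo's method and the proofs of the Severi inequality use a free linear system which is very small compared with $K$. In general, no such system exists. We replace it by a positivity property of the diagonal.

The first step (Proposition \ref{prop: nef}) shows that if $X$ is $d$-primitive, then $K_1+K_2-aE$ is nef over a general complete intersection curve $B\subset X$. Sections on $X\times X$ which vanish to high order along $\Delta$ are forced to be very singular along every negative curve. A dimension count then shows that these curves sweep out a correspondence of bounded degree. This step uses the differentiation technique of L. Ein, O. K\"uchle and R. Lazarsfeld \cite{EKL}.

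The second step (Proposition \ref{prop: key}) takes place in characteristic $p$. Let $\CE$ be the Frobenius push-forward of a relatively small multiple of $K$, and let $M$ be the kernel of its evaluation map. The slope of $\CE$ is about $\frac12K$. The first step shows that the resulting negative degree of $M$ is spread almost evenly over all its Harder--Narasimhan slopes. Filtering a trivial bundle by the tensor powers of $M$, we bound $h^0(L)$ by a weighted sum of the numbers $h^0(L\otimes M^{\otimes j}\otimes\CE)$. Because of the factor $\CE$, each of these is an asymptotic quantity and is controlled by slopes. Summing over $j$ gives $\Phi_n$.

The description of Frobenius push-forwards through the diagonal is standard; see \cite{Sun,MS}. Self-correspondences of small degree were studied by R. Lazarsfeld and O. Martin \cite{LM}. The diagonal of a fibre product is used in a different way in \cite{Severi}, for surfaces with birational Albanese map.

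\subsection{Notation and conventions}
From now on, $X$ is a canonical $n$-fold, $R_m=H^0(X,mK)$, and $r>0$ is an integer such that $rK$ is a very ample Cartier divisor. We write $t_+=\max(t,0)$. A variety is \emph{covered} by a collection of its subvarieties if they do not all lie in a countable union of proper closed subsets.

For $x\in X_\reg$, the Seshadri constant $\varepsilon(x)$ is the infimum of $(K\cdot C)/\mult_xC$ over the curves $C$ through $x$. For $c>0$, we have $\varepsilon(x)>c$ if and only if $K-cE_x$ is ample on the blow-up at $x$. This is an open condition on $x$.

\section{Seshadri constants in codimension one}\label{section: Seshadri}

In this section and the next, we fix $a\ge n+1$ and $d\ge d_a$, and we assume that $X$ is $d$-primitive. Define open sets
$$
U_0=\{x\in X_\reg\mid\varepsilon(x)>d-1\},\qquad U_1=\{x\in X_\reg\mid\varepsilon(x)>a\}.
$$

We use the following result \cite[Theorem 3.1]{EKL}. Let $H$ be a nef divisor on a variety. Suppose that $(H^k\cdot Y)\ge(k\alpha)^k$ for all $k\ge1$ and all $k$-dimensional subvarieties $Y$ not contained in a given countable union of proper closed subsets. Then the Seshadri constant of $H$ at a very general point is at least $\alpha$.

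Since Definition \ref{def: primitive} (i) fails, this applies with $\alpha=d$ to $K$ on $X$, and to $K|_T$ on every prime divisor $T$. In particular, $U_0\neq\emptyset$.

\begin{lemma}\label{lem: jets}
Let $x_1,\ldots,x_{d-1}\in U_0$ be distinct. If $m$ is a large multiple of $r$, then vanishing to order $m$ at all the $x_i$ imposes $(d-1)\binom{m+n-1}{n}$ independent conditions on $R_m$.
\end{lemma}

\begin{proof}
The blow-up at all the $x_i$ embeds into the product of the individual blow-ups. Thus
$$
K-\sum_iE_{x_i}=\frac1{d-1}\sum_i\left(K-(d-1)E_{x_i}\right)
$$
is ample on it. The lemma follows from Serre vanishing.
\end{proof}

\begin{prop}\label{prop: Seshadri}
The complement of $U_1$ in $X$ has codimension at least two.
\end{prop}

\begin{proof}
Suppose that a prime divisor $T$ is disjoint from $U_1$. Through every $x\in T\cap X_\reg$ there is a curve $C$ with
\begin{equation}\label{eq: small curve}
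(K\cdot C)<(a+1)\,\mult_xC.
\end{equation}
For very general $x \in T$, the Seshadri constant of $K|_T$ is at least $d\geq a+1$, so $C\not\subset T$. By the countability of the components of the Hilbert scheme, we obtain a smooth affine variety $S$, a dominant morphism $x\colon S\to T\cap X_\reg$, and an irreducible family $W\subset X\times S$ of curves $C_s\not\subset T$ satisfying \eqref{eq: small curve} at $x(s)$. The closure of the image of $W$ in $X$ strictly contains $T$. Hence $W$ dominates $X$.

Fix a multiple $m$ of $r$. After shrinking $S$, the spaces
$$
V_s=\{\sigma\in R_m\mid\mult_{x(s)}\sigma\ge(a+2)m\}
$$
form a subbundle of $R_m\otimes\CO_S$. Regard a section $\sigma$ of this subbundle as a section on $X\times S$. It vanishes to order $(a+2)m$ along the graph of $x$. Its derivatives of order at most $m$ in the directions of $S$ vanish to order $(a+1)m$ along the graph, so they vanish on $W$ by \eqref{eq: small curve}. Since $W$ dominates $X$, these directions span the normal space of $W$ at a general point. Therefore $\sigma$ vanishes to order $m$ along $W$. (This is the argument of \cite[Proposition 2.3]{EKL}.)

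Now take $s$ very general, and choose $d-1$ points of $C_s\cap U_0$. For every $m$, all elements of $V_s$ vanish to order $m$ at these points. By Lemma \ref{lem: jets}, for large $m$ we have
$$
(d-1)\binom{m+n-1}{n}\le\operatorname{codim}V_s\le\binom{(a+2)m+n-1}{n}.
$$
Thus $d-1\le(a+2)^n$, contradicting $d\ge d_a$.
\end{proof}

\section{Geometry of the diagonal}\label{section: diagonal}

\subsection{General setting}
Put $b=2a+1$. Let $T$ be either $X$ or a prime divisor on $X$. Denote by $R_l(T)$ the image of $R_l$ under restriction to $T\cap X_\reg$. Then $\bigoplus_lR_l(T)$ is a graded domain. Along the multiples of $r$, $\dim R_l(T)$ is asymptotic to a positive constant times $l^{\dim T}$.

In this section, $m$ is always a positive multiple of $r$. We regard an element of $R_m\otimes R_m(T)$ as a section $\sigma(x,y)$ on $X\times T$, and we define
$$
\CS_m(T)=\{\sigma\in R_m\otimes R_m(T)\mid\mult_y\,\sigma(\cdot,y)\ge bm\ \text{ for general }y\in T\}.
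$$
If $y$ is a smooth point of both $T$ and $X$, then near $(y,y)$ each $\sigma\in\CS_m(T)$ lies in the $bm$-th power of the ideal $I_\Delta\cdot\CO_{X\times T}$. In particular, $\CS_m(X)$ is invariant under the exchange of the two factors.

\subsection{Two estimates}

\begin{lemma}\label{lem: codim}
The codimension of $\CS_m(T)$ in $R_m\otimes R_m(T)$ is at most
$$
\binom{bm+n-1}{n}\dim R_{(2n+2)bm}(T).
$$
\end{lemma}

\begin{proof}
By Proposition \ref{prop: Seshadri}, a general $y\in T$ satisfies $\varepsilon(y)>n+1$. Let $\pi\colon X'\to X$ be a log resolution which is an isomorphism over $X_\reg$. By the Kawamata--Viehweg vanishing theorem, $|K_{X'}+\lceil\pi^*K\rceil|$ separates $1$-jets at $y$. Hence there are $s_0,\ldots,s_n\in R_2$ such that $s_0(y)\neq0$ and $s_1/s_0,\ldots,s_n/s_0$ are local coordinates at $y$.

Let $g_i\in R_{l_i}$ for $0\le i\le n$. In local coordinates on $X_\reg$, write $g_i=f_i\,\omega^{l_i}$ with $\omega=dz_1\wedge\cdots\wedge dz_n$. The Jacobian
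$$
J(g_0,\ldots,g_n)=\det\left(l_if_i,\ \frac{\partial f_i}{\partial z_1},\ \ldots,\ \frac{\partial f_i}{\partial z_n}\right)_{0\le i\le n}\omega^{1+\sum l_i}
$$
does not depend on the coordinates, so it belongs to $R_{1+\sum l_i}$. The section $w=J(s_0,\ldots,s_n)\in R_{2n+3}$ does not vanish at $y$.

For $1\le i\le n$, let $\delta_i(g)$ be obtained from $J(s_0,\ldots,s_n)$ by replacing $s_i$ with $g$. Then $\delta_i$ is a first order differential operator which maps $R_l$ to $R_{l+2n+1}$. It sends $s_j/s_0$ to $w/s_0$ if $j=i$, and to zero otherwise. Thus the symbols of $\delta_1,\ldots,\delta_n$ form a frame near $y$.

Let $\delta^\alpha=\delta_1^{\alpha_1}\cdots\delta_n^{\alpha_n}$ act on the first variable. By induction on the order of vanishing, $\sigma\in\CS_m(T)$ if and only if the sections
$$
(\delta^\alpha\sigma)(y,y)\in R_{2m+(2n+1)|\alpha|}(T),\qquad|\alpha|<bm,
$$
all vanish. There are $\binom{bm+n-1}{n}$ such $\alpha$. Each of the above degrees is smaller than $(2n+2)bm$ by at least $2n+2$. Since $s_0$ and $w$ have degrees $2$ and $2n+3$, multiplication by a monomial in $s_0$ and $w$ embeds each of these spaces into $R_{(2n+2)bm}(T)$.
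\end{proof}

\begin{lemma}\label{lem: degree}
Let $W\subseteq X\times T$ be a subvariety dominating both factors. Suppose that for every $m$ and every $\sigma\in\CS_m(T)$, we have $\mult_x\,\sigma(\cdot,y)\ge m$ for general $(x,y)\in W$. Then $W\to T$ is generically finite of degree less than $d$.
\end{lemma}

\begin{proof}
Suppose not. Then over a very general $y\in T$ there are $d-1$ distinct points $(x_i,y)\in W$ with $x_i\in U_0$.

Let $\rho_m$ be the dimension of the span of the sections $\sigma(\cdot,y)\in R_m$, where $\sigma\in\CS_m(T)$. All of them vanish to order $m$ at the $x_i$. By Lemma \ref{lem: jets}, for large $m$,
$$
\dim R_m-\rho_m\ge(d-1)\binom{m+n-1}{n}.
$$
As $y$ is very general, $\rho_m$ is also the dimension of the span of $\CS_m(T)$ over the function field of $T$. Hence a suitable projection $R_m\to\CC^{\rho_m}$ embeds $\CS_m(T)$ into $\CC^{\rho_m}\otimes R_m(T)$. Together with Lemma \ref{lem: codim}, this gives
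$$
(d-1)\binom{m+n-1}{n}\dim R_m(T)\le\binom{bm+n-1}{n}\dim R_{(2n+2)bm}(T).
$$
Letting $m\to\infty$, we obtain $d-1\le b^n((2n+2)b)^{\dim T}\le d_a-2$. This is a contradiction.
\end{proof}

\subsection{Nefness over a general curve}
For a smooth curve $B\subset X_\reg$, let $Z_B$ be the blow-up of $B\times X$ along the graph of the inclusion. We keep the notation $K_1$, $K_2$, $E$ on $Z_B$. Thus $E=\PP(\Omega_X|_B)$, and $-E|_E$ is its tautological class.

\begin{prop}\label{prop: nef}
For some multiple $h$ of $r$, there is a smooth curve $B\subset X_\reg$, which is the complete intersection of $n-1$ members of $|hK|$, such that $K_1+K_2-aE$ is nef on $Z_B$.
\end{prop}

\begin{proof}
Since $X$ is not uniruled, Miyaoka's generic semipositivity theorem \cite{Miyaoka} gives $h$ such that $\Omega_X|_B$ is nef for a general such $B$. By Proposition \ref{prop: Seshadri}, a general $B$ lies in $U_1$. Hence $K_1+K_2-aE$ is nef on $E$ and on every fibre of $Z_B\to B$.

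Suppose that the proposition fails. Then for every general $B$ there is an integral curve $G\subset B\times X$, dominating $B$ and not contained in $\Delta$, whose strict transform satisfies
\begin{equation}\label{eq: negative}
((K_1+K_2)\cdot G)<a\,(E\cdot G).
\end{equation}
By countability, there is an irreducible family of such pairs $(B,G)$ in which $B$ is general. Let $W\subseteq X\times X$ be the closure of the union of these curves $G$. Then $W$ is irreducible, $W\not\subseteq\Delta$, and $W$ dominates the first factor.

Let $T$ be the image of $W$ in the second factor. By \eqref{eq: negative}, $G$ meets $\Delta$, so a general $B$ meets $T$. Thus $T$ is $X$ or a prime divisor, and $B\cap T$ consists of smooth points of $T$ and $X$.

\textbf{Step 1}. We show that $W$ satisfies the hypothesis of Lemma \ref{lem: degree}.

Let $\sigma\in\CS_m(T)$, and let $(B,G)$ be general. Let $j$ be the multiplicity of $\sigma(\cdot,y)$ at $x$ for general $(x,y)\in G$. Suppose that $j<m$. The Taylor coefficients of order $j$ in the first variable give a non-zero section of
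$$
\Sym^j(\Omega_X|_B)\otimes\CO(mK_1+mK_2)
$$
on the normalization of $G$. Near $G\cap\Delta$, these coefficients lie in $I_\Delta^{bm-j}$. So the section has at least $(bm-j)(E\cdot G)$ zeros.

Since $\Omega_X|_B$ is nef, its maximal slope is at most $(K\cdot B)$. Thus every line subbundle of the pull-back of $\Sym^j(\Omega_X|_B)$ has degree at most $j(K_1\cdot G)$. It follows that
$$
2am\,(E\cdot G)<(bm-j)(E\cdot G)\le j(K_1\cdot G)+m((K_1+K_2)\cdot G).
$$
The right hand side is at most $2m((K_1+K_2)\cdot G)$. This contradicts \eqref{eq: negative}, so $j\ge m$.

\textbf{Step 2}. We show that $W$ is a self-correspondence as in Definition \ref{def: primitive} (ii).

By Lemma \ref{lem: degree}, $W\to T$ is generically finite of degree less than $d$. Since $\dim W\ge n$, we deduce that $T=X$ and that $W$ is a self-correspondence.

Both projections are \'etale at a general point of $W$. Thus Step 1 says that every $\sigma\in\CS_m(X)$ lies in $I_W^m$ at such a point. This statement is symmetric in the two factors. Applying Lemma \ref{lem: degree} to the transpose of $W$, we see that the first projection also has degree less than $d$.

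Finally, by Bertini's theorem, the preimage of a general $B$ in $\widetilde W$ is an integral curve. Hence it is the strict transform of $G$, and its class is $h^{n-1}K_1^{n-1}\cdot\widetilde W$. Since $a\le d$, \eqref{eq: negative} gives the inequality in Definition \ref{def: primitive} (ii). This contradicts the assumption that $X$ is $d$-primitive.
\end{proof}

\section{Syzygy bundles of Frobenius push-forwards}\label{section: Frobenius}

In this section, $X$ is any canonical $n$-fold. We prove the key estimate of the paper.

\begin{prop}\label{prop: key}
Let $B\subset X_\reg$ be a smooth curve which is the complete intersection of $n-1$ members of $|hK|$, where $r\mid h$. Suppose that $K_1+K_2-aE$ is nef on $Z_B$ for an integer $a>0$. Then for every Weil divisor $L$ with $\lambda=(L\cdot K^{n-1})/K^n\ge0$, we have
$$
h^0(X,L)\le\frac{K^n}{n!}\,\Phi_n\!\left(\lambda+\frac{4n}{a}\right).
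$$
\end{prop}

\subsection{Reduction to positive characteristic}
For small $t>0$, the divisor $K_1+K_2-tE$ is ample and $K_1+K_2-(a-t)E$ is nef. Hence
$$
D=2K_1+2K_2-aE
$$
is ample on $Z_B$.

Spread out $X$, $X_\reg$, $B$, $L$ and a basis of $H^0(X,L)$ over a finitely generated ring, and pass to a general closed geometric fibre. The divisor $D$ remains ample, the chosen sections remain linearly independent, and intersection numbers do not change. So it suffices to bound $h^0(X_\reg,L)$ over an algebraically closed field of characteristic $p>0$, under the assumption that $D$ is ample. We work in this setting until the end of the section, and $F$ denotes the absolute Frobenius.

Put $\beta=(K\cdot B)=h^{n-1}K^n$. Let $\CF$ be a vector bundle of rank $\rho$ on $B$. By \cite[Theorem 2.7]{Langer}, for large $i$ the Harder--Narasimhan factors of $F^{i*}\CF$ are strongly semistable. Divide their slopes by $p^i\beta$, and repeat each according to its rank. We call the resulting numbers $\lambda_1,\ldots,\lambda_\rho$ the \emph{weights} of $\CF$. They have the following properties.
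\begin{itemize}
\item Their sum is $\deg\CF/\beta$, and $F^*$ multiplies them by $p$.
\item The weights of a tensor product are the pairwise sums of the weights of the factors. Indeed, tensor products preserve strong semistability \cite[Theorem 6.1]{Langer}.
\item A lower bound for the weights passes to quotient bundles and to extensions. An upper bound passes to subbundles.
\end{itemize}

\subsection{Two lemmas}

\begin{lemma}\label{lem: sections}
Put $c=nh+1/\beta$. Let $\CF$ be a vector bundle on an open neighbourhood $U\subseteq X_\reg$ of $B$, and let $\lambda_1,\ldots,\lambda_\rho$ be the weights of $\CF|_B$. Then
$$
h^0(U,\CF)\le\frac{K^n}{n!}\sum_{i=1}^\rho(\lambda_i+c)_+^n.
$$
\end{lemma}

\begin{proof}
A semistable bundle of slope $\mu$ on $B$ has at most $(\mu+1)_+$ times its rank independent sections. The function $(\mu+1)_+$ is convex, and the numbers $\beta\lambda_i$ majorize the Harder--Narasimhan slopes of $\CF|_B$. Thus
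$$
h^0(B,\CF|_B)\le\sum_i(\beta\lambda_i+1)_+,
$$
and similarly for all twists of $\CF|_B$.

The conormal bundle of $B$ is $\CO_B(-hK)^{\oplus(n-1)}$. Filtering sections by their order of vanishing along $B$, we obtain
$$
h^0(U,\CF)\le h\beta\sum_i\sum_{l\ge0}\binom{l+n-2}{n-2}(y_i-l)_+,\qquad y_i=\frac{\lambda_i+1/\beta}{h}.
$$
The inner sum is zero if $y_i\le0$. Otherwise, it is at most
$$
\binom{\lceil y_i\rceil+n-1}{n}\le\frac{(y_i+n)^n}{n!}=\frac{(\lambda_i+c)^n}{h^n\,n!}.
$$
Since $h\beta=h^nK^n$, the lemma follows.
\end{proof}

Let $q=p^e$. Let $m$ be the least multiple of $2r$ such that $k:=am/2\ge nq$. Put
$$
\eta=\frac mq,\qquad\mu=\frac{q-1}{2q}+\eta.
$$
Then $\mu\ge\frac12$, and $\eta\to2n/a$ as $q\to\infty$. The sheaf $\CE=F^e_*\CO(mK)$ is locally free of rank $q^n$ on $X_\reg$. Let $V=H^0(X,\CE)$, and let $M$ be the kernel of the evaluation map $V\otimes\CO\to\CE$.

\begin{lemma}\label{lem: syzygy}
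For large $q$, the evaluation map is surjective along $B$. Moreover, the weights of $M|_B$ lie in $[-\eta,0]$, and their sum is $-q^n\mu$.
\end{lemma}

\begin{proof}
Write $\Omega=\Omega_X|_B$. Let $f\colon B\times X\to B$ be the projection, and let $I$ be the ideal of the graph of $B\subset X$. Locally, $I$ is generated by a regular sequence $\xi_1,\ldots,\xi_n$. Put $I^{[q]}=(\xi_1^q,\ldots,\xi_n^q)$. Then $I^k\subseteq I^{[q]}$. There is a standard identification
$$
F^{e*}\CE|_B=f_*\left(\CO(mK_2)/I^{[q]}\right),
$$
under which the evaluation map pulls back to the restriction map from $f_*\CO(mK_2)$ (see \cite{Sun,MS}).

The divisor $mK_1+mK_2-kE$ equals $\frac m2D$, and $D$ is ample. Put $N=f_*(I^k\otimes\CO(mK_2))$. By Serre vanishing, for large $q$ the bundle $N\otimes\CO_B(mK)$ is globally generated, and $R^1f_*(I^k\otimes\CO(mK_2))=0$. Hence the evaluation map is surjective along $B$, and we have an exact sequence
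$$
0\to N\to F^{e*}M|_B\to f_*\left(I^{[q]}/I^k\otimes\CO(mK_2)\right)\to0.
$$
The weights of $N$ are at least $-m$.

Filter the last term by the powers of $I$. Its graded piece of degree $j$, where $q\le j<k$, is locally spanned by the monomials of degree $j$ divisible by some $\xi_i^q$. Thus it is a quotient bundle of
$$
F^{e*}\Omega\otimes\Sym^{j-q}\Omega\otimes\CO_B(mK).
$$
Since $D|_E$ is ample, the weights of $\Omega$ are at least $-4/a$. So the weights of this graded piece are at least $m-4k/a=-m$. It follows that the weights of $F^{e*}M|_B$ are at least $-m$, and those of $M|_B$ are at least $-\eta$. They are at most zero, because $M|_B$ is a subbundle of a trivial bundle.

Finally, the powers of $I$ filter $F^{e*}\CE|_B$ by the truncated symmetric powers of $\Omega$, twisted by $mK$. If $\alpha_1,\ldots,\alpha_n$ are the Chern roots of $\Omega$, then those of $F^{e*}\CE|_B$ are $mK+\sum_si_s\alpha_s$ with $0\le i_s<q$. Therefore
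$$
q\deg\CE|_B=q^n\left(m+\frac{q-1}{2}\right)\beta.
$$
Thus $\deg M|_B=-\deg\CE|_B=-q^n\mu\beta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop: key}}
Fix a large $q$. Let $U\subseteq X_\reg$ be an open neighbourhood of $B$ on which the evaluation map is surjective. All sections below are taken over $U$. Put $x=q^n/\dim V$. Since $\deg M|_B<0$, we have $0<x<1$, and $M$ has rank $(1-x)\dim V$.

\textbf{Step 1}. We bound $h^0(L)$ in terms of the weights of $M|_B$.

For every $j\ge0$, there is an exact sequence
$$
0\to L\otimes M^{\otimes(j+1)}\to V\otimes L\otimes M^{\otimes j}\to L\otimes M^{\otimes j}\otimes\CE\to0.
$$
By induction on $J$, we deduce that
$$
h^0(L)\le\frac{h^0(L\otimes M^{\otimes J})}{(\dim V)^J}+\sum_{j=0}^{J-1}\frac{h^0(L\otimes M^{\otimes j}\otimes\CE)}{(\dim V)^{j+1}}.
$$
The weights of $M|_B$ are non-positive. By Lemma \ref{lem: sections}, the first term is $O((1-x)^J)$, so it tends to zero. By the projection formula,
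$$
h^0(L\otimes M^{\otimes j}\otimes\CE)=h^0\left(F^{e*}(L\otimes M^{\otimes j})\otimes\CO(mK)\right).
$$
The weights of the bundle on the right are $q(\lambda+\eta-\theta_1-\cdots-\theta_j)$, where each $-\theta_i$ runs over the weights of $M|_B$. Regard $\theta_1,\theta_2,\ldots$ as independent random variables, each uniformly distributed on this list, and define
$$
\varphi(s)=\left(\lambda+\eta+\frac cq-s\right)_+^n.
$$
Then Lemma \ref{lem: sections} gives
\begin{equation}\label{eq: sum}
h^0(L)\le\frac{K^n}{n!}\sum_{j\ge0}x(1-x)^j\ \mathbb E\,\varphi(\theta_1+\cdots+\theta_j).
\end{equation}

\textbf{Step 2}. We estimate the sum in \eqref{eq: sum}.

By Lemma \ref{lem: syzygy}, we have $0\le\theta_i\le\eta$ and $\mathbb E\,\theta_i=\mu x/(1-x)$. Since $\varphi$ is convex, the sum does not decrease if we replace the $\theta_i$, one at a time, by variables with values in $\{0,\eta\}$ and the same mean. Such a variable equals $\eta$ with probability $u=\mu x/(\eta(1-x))$.

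After this replacement, the sum becomes $\mathbb E\,\varphi(\eta Q)$, where $Q$ is a random non-negative integer with generating function
$$
\sum_{j\ge0}x(1-x)^j(1-u+uz)^j=\frac{1}{1+\frac\mu\eta(1-z)}.
$$
Thus $Q$ has a geometric distribution. Since $\mu\ge\frac12$, for every integer $i\ge0$ we have
$$
\operatorname{Prob}(Q\ge i)=\left(1+\frac\eta\mu\right)^{-i}\ge\exp(-2\eta i).
$$
It follows that $\operatorname{Prob}(\eta(Q+1)\ge t)\ge\exp(-2t)$ for all real $t\ge0$. As $\varphi$ is non-increasing, we conclude that
$$
\mathbb E\,\varphi(\eta Q)\le\int_0^\infty\varphi(t-\eta)\,2\exp(-2t)\,dt=\Phi_n\!\left(\lambda+2\eta+\frac cq\right).
$$

Now $h^0(X_\reg,L)\le h^0(U,L)$, and $c$ does not depend on $q$. Letting $q\to\infty$, we have $2\eta+c/q\to4n/a$. This proves Proposition \ref{prop: key}. \qed

\section{Noether inequalities for primitive varieties}

We return to the ground field $\CC$.

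\subsection{Proof of the inequalities}

\begin{proof}[Proof of Theorem \ref{thm: main2}]
The first inequality follows from Propositions \ref{prop: nef} and \ref{prop: key}. The second holds because $\Phi_n(\lambda)\le2\lambda^{n+1}/(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main1} (1) and (2)]
The substitution $t=\lambda s$ shows that $\Phi_n(\lambda)\le\lambda^{n+1}\Phi_n(1)$ for $\lambda\ge1$. Suppose that $X$ is $d$-primitive with $d\ge d_a$. Applying Theorem \ref{thm: main2} to $L=K$, we obtain
\begin{equation}\label{eq: Noether}
p_g(X)\le\left(1+\frac{4n}{a}\right)^{n+1}\frac{K^n}{c_n}.
\end{equation}
Taking $a$ large proves (2).

For (1), write $\phi_n=\Phi_n(1)$. Since $1-t\le e^{-t}$, we have $\phi_n<2/(n+2)$. Integration by parts gives $\phi_n=2(1-\phi_{n+1})/(n+1)$. Starting from $\phi_{n+2}<2/(n+4)$, we deduce that $\phi_{n+1}>2/(n+4)$, and then
$$
\phi_n<\frac{2(n+2)}{(n+1)(n+4)}.
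$$
Take $a=4(n+1)^2(n+4)$. Using $e^s\le1/(1-s)$ for $0\le s<1$, we have
$$
\left(1+\frac{4n}{a}\right)^{n+1}\le\exp\left(\frac{n}{(n+1)(n+4)}\right)\le\frac{(n+1)(n+4)}{(n+2)^2}.
$$
Thus \eqref{eq: Noether} gives $K^n>\frac{n+2}{2}\,n!\,p_g(X)$. Finally, $2a+1\le17(n+1)^3$, so
$$
d_a\le\left(578(n+1)^7\right)^n+2\le(3n+3)^{7n}.
$$
This proves (1).
\end{proof}

\subsection{Examples}
The first example below proves Theorem \ref{thm: main1} (3). Since $2\,n!<c_n$, the second shows that alternative (ii) cannot be removed from Definition \ref{def: primitive}.

\begin{prop}\label{prop: example}
Fix $n$ and $d$.
\begin{itemize}
\item[(1)] A smooth hypersurface $X\subset\PP^{n+1}$ of large degree $l$ is $d$-primitive and satisfies $K^n<(n+1)!\,p_g(X)$.
\item[(2)] Let $X$ be a double cover of $\PP^n$ branched along a smooth divisor of degree $2l$. For large $l$, $X$ does not satisfy Definition \ref{def: primitive} (i), and $K^n/p_g(X)\to2\,n!$ as $l\to\infty$.
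\end{itemize}
\end{prop}

\begin{proof}
Let $H$ be the hyperplane class in (1), and its pull-back in (2). Then $K=(l-n-2)H$ in (1), and $K=(l-n-1)H$ in (2). In both cases, $(K^{\dim Y}\cdot Y)\ge l-n-2$ for every positive dimensional subvariety $Y$. So Definition \ref{def: primitive} (i) fails for large $l$.

In (1), the sheaf $I_\Delta\otimes\CO(1,1)$ is globally generated on $X\times X$. Hence $K_1+K_2-dE$ is nef for $l\ge d+n+2$, and Definition \ref{def: primitive} (ii) fails too. Moreover,
$$
K^n=l(l-n-2)^n,\qquad(n+1)!\,p_g(X)=(l-1)(l-2)\cdots(l-n-1).
$$
Both are monic of degree $n+1$ in $l$. The coefficients of $l^n$ are $-n(n+2)$ and $-\frac12(n+1)(n+2)$, respectively. The first is smaller, since $n\ge2$.

In (2), we have $K^n=2(l-n-1)^n$ and $p_g(X)=\binom{l-1}{n}$, which gives the stated limit.
\end{proof}

\end{document}
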